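\documentclass[tbtags,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[A nonnegative factorization of the $(q,t)$-Kostka matrix]{A factorization of the Macdonald $(q,t)$-Kostka matrix into nonnegative matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Macdonald polynomial in the variables $x,tx,\dots,t^{k-1}x$ can be expanded over the Hall--Littlewood functions of parameter $t^k$. The coefficients tend to the $(q,t)$-Kostka coefficients as $k$ grows. We prove that they are nonnegative for all partitions and all $0\le q,t\le1$ when $k$ is a power of $2$. The passage from $k$ to $2k$ is governed by an explicit random walk on perfect matchings. It follows that the $(q,t)$-Kostka matrix is an infinite product of nonnegative matrices, and that a Hall--Littlewood form of Haglund's positivity conjecture holds for infinitely many $k$. Haglund's conjecture itself is not proved.
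\end{abstract}
\maketitle

\section{Introduction and background}

We work with symmetric functions in $x=(x_1,x_2,\dots)$ and use the notation of \cite{Mac}. Thus $J_\mu(x;q,t)$ is the integral form of the Macdonald polynomial, while $P_\lambda(x;t)$ and $Q_\lambda(x;t)=b_\lambda(t)P_\lambda(x;t)=J_\lambda(x;0,t)$ are the Hall--Littlewood functions. The function $S_\lambda(x;t)$ is the image of the Schur function $s_\lambda$ under $p_r\mapsto(1-t^r)p_r$. The $(q,t)$-Kostka coefficients are defined by
\begin{equation}\label{e:K}
J_\mu(x;q,t)=\sum_\lambda K_{\lambda\mu}(q,t)\,S_\lambda(x;t).
\end{equation}
They form a matrix $K(q,t)$ indexed by the partitions of a given integer. The Kostka--Foulkes matrix $K(0,t)$ is unitriangular, reduces to the identity at $t=0$, and satisfies
\begin{equation}\label{e:KF}
s_\lambda(x)=\sum_\mu K_{\lambda\mu}(0,t)\,P_\mu(x;t).
\end{equation}

For a positive integer $k$, replace every $x_i$ by the $k$ variables $x_i,tx_i,\dots,t^{k-1}x_i$. Our subject is the matrix $K^{(k)}(q,t)$ defined by
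\begin{equation}\label{e:Kk}
J_\mu(x,tx,\dots,t^{k-1}x;q,t)=\sum_\lambda K^{(k)}_{\lambda\mu}(q,t)\,Q_\lambda(x;t^k).
\end{equation}
The substitution multiplies $p_r$ by $(1-t^{kr})/(1-t^r)$, so it sends $S_\lambda(x;t)$ to $S_\lambda(x;t^k)$. Therefore
\begin{equation}\label{e:fact}
K(q,t)=K(0,t^k)\,K^{(k)}(q,t).
\end{equation}
The integrality theorem \cite{LV,Kn,Sa} now shows that the entries of $K^{(k)}(q,t)$ lie in $\mathbb Z[q,t]$ and agree with those of $K(q,t)$ modulo $t^k$. At $q=0$, equations \eqref{e:KF} and \eqref{e:fact} give
\begin{equation}\label{e:conn}
P_\lambda(x;t^k)=\sum_\mu K^{(k)}_{\lambda\mu}(0,t)\,P_\mu(x;t).
\end{equation}

We ask whether $K^{(k)}(q,t)$ is nonnegative for $0\le q,t\le1$. This does not follow from the positivity of $K(q,t)$, since the inverse of $K(0,t^k)$ has entries of both signs. It also matters that $k$ is an integer. Formula \eqref{e:fact} makes sense for all real $k>0$, and one has
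\begin{equation}\label{e:wall}
K^{(k)}_{(d),(1^d)}(0,t)=(t-t^k)(t^2-t^k)\cdots(t^{d-1}-t^k).
\end{equation}
If $k$ is not an integer, this is negative for $d=\lfloor k\rfloor+2$ and $0<t<1$.

The question is suggested by a conjecture of Haglund \cite{AHW,HKOY}, which asserts that the Schur coefficients of $J_\mu(x;q,q^k)/(1-q)^{|\mu|}$ belong to $\mathbb N[q]$ for every positive integer $k$. As Section~3 explains, that conjecture would imply $K^{(k)}_{\lambda\mu}(t^k,t)\ge0$ for $0<t<1$. We answer the question for all partitions and all $0\le q,t\le 1$ when $k$ is a power of $2$. Everything rests on the matrix
\begin{equation}\label{e:C}
C(t)=K^{(2)}(0,t),\qquad Q_\mu(x,tx;t)=\sum_\lambda C_{\lambda\mu}(t)\,Q_\lambda(x;t^2).
\end{equation}

To describe $C(t)$ we need a random walk. Fix $N\ge1$ and $0<t<1$. A \emph{weighted matching} is a partition of $\{1,\dots,2N\}$ into $N$ pairs, each carrying a weight in $\mathbb N=\{0,1,\dots\}$. Its \emph{type} is the partition formed by the $N$ weights. Write $\sigma(i)$ for the partner of $i$ and $a(i)$ for the weight of its pair, and put
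\begin{equation}\label{e:h}
h(i)=2N\,a(i)-\sigma(i).
\end{equation}
The walk starts from a random matching with all weights $0$, built as follows. While $m>0$ points remain unmatched, the largest of them is matched with the $r$-th largest of the other $m-1$ with probability
\begin{equation}\label{e:init}
t^{r-1}\,\frac{1-t}{1-t^{m-1}},\qquad r=1,\dots,m-1.
\end{equation}
There are two kinds of moves.
\begin{itemize}
\item[$R$:] The weight of the pair containing $1$ is raised by one. The points $1,2,\dots,2N$ are then renamed $2N,1,\dots,2N-1$.
\item[$X_j$:] Here $1\le j<2N$. If $\sigma(j)=j+1$, nothing happens. Otherwise the names $j$ and $j+1$ are exchanged with probability $1$ if $h(j)<h(j+1)$, and with probability $t$ if $h(j)>h(j+1)$.
\end{itemize}
The same letters act on vectors $\eta\in\mathbb N^{2N}$. We set $R\eta=(\eta_2,\dots,\eta_{2N},\eta_1+1)$. The vector $X_j\eta$ is defined only when $\eta_j<\eta_{j+1}$, and is obtained by exchanging these two entries. Every $\eta$ can be reached from $0$: going backwards, move the last nonzero entry to the end, undo $R$, and repeat.

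Given a partition $\mu$ with $\ell(\mu)\le2N$, choose a sequence of letters leading from $0$ to a rearrangement of $\mu$, and perform the corresponding moves on the initial matching. Let $\pi_{\lambda\mu}(t)$ be the probability that the final matching has type $\lambda$. As usual, $n(\mu)=\sum_i(i-1)\mu_i$ and $(a;t)_m=(1-a)(1-at)\cdots(1-at^{m-1})$, and $\omega$ is the involution $s_\lambda\mapsto s_{\lambda'}$. Our results are the following.

\smallskip
\noindent$\bullet$ Statement 1. For $\ell(\lambda)\le N$ and $\ell(\mu)\le2N$,
\begin{equation}\label{e:S1}
C_{\lambda\mu}(t)=t^{\,n(\mu)-2n(\lambda)}\,\frac{(t^{2N};t^{-1})_{\ell(\mu)}}{(t^{2N};t^{-2})_{\ell(\lambda)}}\;\pi_{\lambda\mu}(t).
\end{equation}

\noindent$\bullet$ Statement 2. If $k$ is a power of $2$, then $K^{(k)}(q,t)$ is nonnegative for $0\le q,t\le1$. For $t<1$ there is a convergent factorization into nonnegative matrices,
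\begin{equation}\label{e:S2}
K(q,t)=\cdots\,C(t^8)\,C(t^4)\,C(t^2)\,C(t)\,K^{(1)}(q,t).
\end{equation}

\noindent$\bullet$ Statement 3. If $k$ is a power of $2$ and $0<q<1$, then both $J_\mu(x;q,q^k)$ and $\omega J_\mu(x;q,q^k)$ are nonnegative combinations of the functions $P_\lambda(x;q^k)$.
\smallskip

The plan is as follows. When $t=1/p$ with $p$ prime, we interpret $C(t)$ through the elementary divisors of a random alternating $p$-adic matrix. Gaussian elimination on that matrix produces the walk. Since there are infinitely many primes, Statement~1 then holds for every $t$. The recursion for the nonsymmetric Macdonald polynomials takes care of $K^{(1)}(q,t)$, and Statement~2 follows by iteration. Statement~3 comes from duality.

The integrality of $K(q,t)$ was established in several ways around 1996, and \cite{LV} derives it from creation operators. Haiman \cite{Ha} proved that $K_{\lambda\mu}(q,t)\in\mathbb N[q,t]$. A combinatorial formula \cite{Gu} and the $k$-Schur refinement \cite{Ka} have appeared recently. For Haglund's conjecture only special cases are known; references are given in \cite{HKOY}. The transition between Hall--Littlewood bases with different parameters, of which \eqref{e:conn} is an instance, is studied in \cite{BDHT}, and a tableau formula for one-column $\mu$ is proved in \cite{Bh}.

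Several ingredients of the proof are not new. Lemma~\ref{l:HS} is a form of a theorem of Hironaka and Sato \cite{HS}, stated in probabilistic terms by Shen and Van Peski \cite{SVP}. Their work already gives $C(t)\ge0$ when $1/t$ is a prime power. The moves $X_j$ are an affine version of the Hecke algebra action on involutions \cite{RS,RV}, and we use them in the way galleries are used for Hall polynomials \cite{Sc}. Lemma~\ref{l:A} is an easy consequence of the recursion of Knop and Sahi \cite{Kn,Sa}; see also \cite{Me} for a counting interpretation. To the best of our knowledge, the rule \eqref{e:S1}, valid for all real $t$, is new, as are its iteration \eqref{e:S2} and the consequence for $\omega J_\mu$.

\section{Proofs}

We first establish the rule for $C(t)$, and then turn to the matrices $K^{(k)}(q,t)$.

\begin{theorem}\label{t:C}
Formula \eqref{e:S1} holds for $0<t<1$, whichever sequence of moves is chosen for $\mu$. In particular, $C(t)$ is nonnegative for $0\le t\le1$.
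\end{theorem}

\noindent Proof. In $m$ variables and for $\ell(\lambda)\le m$, put
\begin{equation}\label{e:hat}
\hat Q_\lambda(x;t)=\frac{Q_\lambda(x_1,\dots,x_m;t)}{Q_\lambda(1,t,\dots,t^{m-1};t)}.
\end{equation}
The denominator equals $t^{n(\lambda)}(t^m;t^{-1})_{\ell(\lambda)}$ \cite[III.2, Ex.~1]{Mac}. With $x=(x_1,\dots,x_N)$, formula \eqref{e:S1} is thus equivalent to
\begin{equation}\label{e:goal}
\hat Q_\mu(x,tx;t)=\sum_{\ell(\lambda)\le N}\pi_{\lambda\mu}(t)\,\hat Q_\lambda(x;t^2),
\end{equation}
where the left side is normalized in $2N$ variables and the right side in $N$. Both sides are rational in $t$. It is therefore enough to take $t=1/p$ with $p$ prime.

We recall the product formula for the spherical functions of $GL_m$ \cite[V.1--V.3]{Mac}. Let $\mathfrak o$ be a complete discrete valuation ring with uniformizer $p$ and with $1/u$ elements in its residue field. Write $p^\lambda$ for the diagonal matrix with entries $p^{\lambda_i}$. A matrix has \emph{Smith type} $\lambda$ if it lies in $GL_m(\mathfrak o)\,p^\lambda\,GL_m(\mathfrak o)$. If $g$ is Haar distributed in $GL_m(\mathfrak o)$, then
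\begin{equation}\label{e:prod}
\hat Q_\mu(x;u)\,\hat Q_\nu(x;u)=\sum_\lambda\Pr\bigl[\,p^\mu g\,p^\nu\text{ has Smith type }\lambda\,\bigr]\,\hat Q_\lambda(x;u).
\end{equation}
We shall use this for $\mathbb Z_p$, where $u=t$. We shall also use it for the ring of integers $\mathfrak o'$ of the unramified quadratic extension of $\mathbb Q_p$, where $u=t^2$.

Let $Z_\nu$ be the direct sum of the $N$ blocks $p^{\nu_i}\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Every nonsingular alternating matrix of size $2N$ over $\mathbb Z_p$ can be written $gZ_\nu g^T$ with $g\in GL_{2N}(\mathbb Z_p)$. The partition $\nu$ is unique, and we call it the \emph{type} of the matrix. The next lemma is known \cite{HS,SVP}; we include a short proof.

\begin{lemma}\label{l:HS}
Let $g$ be Haar distributed in $GL_{2N}(\mathbb Z_p)$, and put $A=gZ_0g^T$. Then
\begin{equation}\label{e:HS}
\hat Q_\mu(x,tx;t)=\sum_\lambda\Pr\bigl[\,p^\mu A\,p^\mu\text{ has type }\lambda\,\bigr]\,\hat Q_\lambda(x;t^2).
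\end{equation}
\end{lemma}

To see this, define linear operators $D_\mu$ on the symmetric polynomials in $N$ variables by
\begin{equation}\label{e:D}
D_\mu\,\hat Q_\nu(x;t^2)=\sum_\lambda\Pr\bigl[\,p^\mu gZ_\nu g^Tp^\mu\text{ has type }\lambda\,\bigr]\,\hat Q_\lambda(x;t^2).
\end{equation}
The product $D_\mu D_\kappa$ is given by the same formula with $p^\mu g$ replaced by $p^\mu g\,p^\kappa g'$, where $g'$ is an independent copy of $g$. Write $p^\mu g\,p^\kappa=g_1p^\tau g_2$ in Smith form. The factor $g_1$ does not affect types, and $g_2g'$ is Haar distributed and independent of $\tau$. By \eqref{e:prod}, the linear map $\hat Q_\mu(y;t)\mapsto D_\mu$ is therefore a homomorphism on the algebra of symmetric polynomials in $y_1,\dots,y_{2N}$ over $\mathbb Q$.

We claim that it sends $f(y)$ to multiplication by $f(x,tx)$. Applied to the constant $1$, this claim gives \eqref{e:HS}. The algebra is generated by the one-row functions $Q_{(r)}(y;t)$, and $Q_{(r)}(x,tx;t)=Q_{(r)}(x;t^2)$. The normalizations \eqref{e:hat} are compatible with this equality. Hence it suffices to show that $D_{(r)}$ is multiplication by $\hat Q_{(r)}(x;t^2)$.

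The matrix $p^{(r)}gZ_\nu g^Tp^{(r)}$ is the Gram matrix, for the form $Z_\nu$, of a basis of the lattice
\begin{equation}\label{e:L}
L=\{\,v\in\mathbb Z_p^{2N}:\ v\cdot\phi\equiv0\bmod p^r\,\}.
\end{equation}
Here $\phi$ is the first column of $g^{-1}$, a uniformly distributed primitive vector. Cut $\phi$ into $N$ blocks $\phi_i\in\mathbb Z_p^2$, and let $p^{v_i}$ be the largest power of $p$ dividing $\phi_i$. The group $SL_2(\mathbb Z_p)^N$ preserves $Z_\nu$, so in computing the type we may assume $\phi_i=(p^{v_i},0)$.

Choose $l$ with $v_l=0$. Let $M$ be the $N\times N$ integer matrix with rows $p^re_l$ and $e_i-p^{v_i}e_l$ for $i\ne l$. Then $L$ is the direct sum of two isotropic lattices: the row span of $M$ in the odd coordinates, and $\mathbb Z_p^N$ in the even ones. The matrix of the pairing between them is $Mp^\nu$. The required type is thus the Smith type of $Mp^\nu$.

Now let $g'$ be Haar distributed in $GL_N(\mathfrak o')$. The rows of $p^{(r)}g'$ span a lattice of the form \eqref{e:L}, defined by a uniformly distributed primitive vector $\phi'\in(\mathfrak o')^N$. Diagonal matrices of units commute with $p^\nu$, so we may assume $\phi'_i=p^{v'_i}$. Then $p^{(r)}g'p^\nu$ has the Smith type of $Mp^\nu$, with $M$ now built from $v'$. The Smith type of an integer matrix is the same over $\mathbb Z_p$ and over $\mathfrak o'$. Moreover $v$ and $v'$ have the same distribution, because $\mathfrak o'\cong\mathbb Z_p^2$ as a $\mathbb Z_p$-module. Comparing \eqref{e:D} with \eqref{e:prod} for $\mathfrak o'$ proves the claim, and Lemma~\ref{l:HS} with it.

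\smallskip
It remains to compute the probabilities in \eqref{e:HS}. Let $\mathcal B\subset GL_{2N}(\mathbb Z_p)$ be the group of matrices that are upper triangular modulo $p$. Regard an alternating matrix $Z$ as the Gram matrix $\langle e_i,e_j\rangle$ of an ordered basis. The transformations $Z\mapsto bZb^T$ with $b\in\mathcal B$ include adding $ce_l$ to $e_i$, provided that $c\in\mathbb Z_p$ if $l>i$ and $c\in p\mathbb Z_p$ if $l<i$. We call these operations \emph{admissible}.

We say that $Z$ is \emph{monomial} if each row has exactly one nonzero entry. The positions and valuations of these entries then define a weighted matching, which has the same type as $Z$.

\begin{lemma}\label{l:walk}
Suppose that a sequence of letters $R$, $X_j$ leads from $0$ to $\eta$. Then $p^\eta A\,p^\eta$ has the distribution of $bZb^T$ for a random pair $(b,Z)$ with $b\in\mathcal B$ and $Z$ monomial, such that the weighted matching of $Z$ is distributed as the outcome of the corresponding moves.
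\end{lemma}

We argue by induction on the number of letters, starting with $\eta=0$. The invertible alternating matrices form a single orbit of $GL_{2N}(\mathbb Z_p)$, and this group preserves the additive Haar measure. Hence $A$ is uniformly distributed among them. By invariance under $GL_{2N-1}(\mathbb Z_p)$, the first $2N-1$ entries of its last row form a uniformly distributed primitive vector.

Let $i$ be the largest index for which $\langle e_{2N},e_i\rangle$ is a unit. The probability that $i=2N-r$ is given by \eqref{e:init} with $m=2N$. Make every other $e_l$ orthogonal to $e_i$ and $e_{2N}$ by adding multiples of these two vectors. For $l>i$ the required multiple of $e_i$ is divisible by $p$, so these operations are admissible. Once the rows $i$ and $2N$ of $A$ are given, the new Gram matrix of the remaining vectors differs from the old one by a constant matrix. It is invertible exactly when $A$ is. It is therefore uniformly distributed among the invertible alternating matrices of size $2N-2$. Repeating the argument gives the initial matching of the walk.

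Consider next the letter $R$. Let $y$ be the matrix that replaces $(e_1,\dots,e_{2N})$ by $(e_2,\dots,e_{2N},pe_1)$. Then $yp^\eta=p^{R\eta}w$ for a permutation matrix $w$. Hence $yp^\eta A\,p^\eta y^T$ is distributed as $p^{R\eta}A\,p^{R\eta}$. The matrix $y$ normalizes $\mathcal B$, and $Z\mapsto yZy^T$ is the move $R$ on monomial matrices. This settles the step.

Finally, consider $X_j$ with $\eta_j<\eta_{j+1}$. Let $s_j$ be the matrix of the transposition $(j,j+1)$, let $e_{j,j+1}$ be the matrix unit, and put $y(c)=s_j(1+c\,e_{j,j+1})$. Take $c$ uniform in $\{0,\dots,p-1\}$ and independent of everything else. We have
\begin{equation}\label{e:comm}
y(c)\,p^\eta=p^{X_j\eta}\,y\bigl(c\,p^{\eta_{j+1}-\eta_j}\bigr),
\end{equation}
and the last factor lies in $GL_{2N}(\mathbb Z_p)$. So $p^{X_j\eta}A\,p^{X_j\eta}$ is distributed as $y(c)\,bZb^T\,y(c)^T$.

Define $c'\in\{0,\dots,p-1\}$ by
\begin{equation}\label{e:cp}
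c'\equiv(b_{j,j+1}+c\,b_{j+1,j+1})/b_{jj}\bmod p.
\end{equation}
Then $c'$ is again uniform and independent of $(b,Z)$. The matrix
\[
b'=(1+c\,e_{j,j+1})\,b\,(1-c'e_{j,j+1})
\]
lies in $\mathcal B$, and its $(j,j+1)$ entry is divisible by $p$. Therefore $s_jb's_j\in\mathcal B$. Since $y(c)\,b=(s_jb's_j)\,y(c')$, we only have to bring $y(c')Z\,y(c')^T$ to monomial form by admissible operations.

Let $Z$ be the Gram matrix of $(e_1,\dots,e_{2N})$. The new basis has $e_{j+1}$ in position $j$ and $f=e_j+c'e_{j+1}$ in position $j+1$. If $\sigma(j)=j+1$, its Gram matrix is monomial, with the same weighted matching as $Z$. Otherwise put
\[
i=\sigma(j),\qquad l=\sigma(j+1),\qquad \alpha=\langle e_j,e_i\rangle,\qquad \beta=\langle e_{j+1},e_l\rangle.
\]
There are two cases.

If $h(j)<h(j+1)$, then either $a(j)<a(j+1)$, or these weights are equal and $i>l$. In both situations it is admissible to replace $e_l$ by $e_l-(c'\beta/\alpha)e_i$. The Gram matrix becomes monomial, with $j$ matched to $l$ and $j+1$ matched to $i$. The names $j$ and $j+1$ have thus been exchanged.

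If $h(j)>h(j+1)$, the same exchange occurs when $c'=0$, which has probability $1/p=t$. When $c'\neq0$, it is admissible to replace $e_i$ by $e_i-(\alpha/c'\beta)e_l$. It is also admissible to replace the vector in position $j$ by $e_{j+1}-f/c'=-e_j/c'$. The Gram matrix is then monomial, with entries $-\alpha/c'$ at $(j,i)$ and $c'\beta$ at $(j+1,l)$. Its weighted matching is that of $Z$.

These are exactly the rules of the move $X_j$, so Lemma~\ref{l:walk} is proved.

\smallskip
If $\eta$ is a rearrangement of $\mu$, the types of $p^\eta A\,p^\eta$ and $p^\mu A\,p^\mu$ have the same distribution. Lemmas~\ref{l:HS} and~\ref{l:walk} therefore give \eqref{e:goal} at $t=1/p$, and hence for all $t$. For given $\lambda$ and $\mu$ we may take $N$ as large as needed, so $C_{\lambda\mu}(t)\ge0$ for $0<t<1$. The endpoints follow by continuity. This completes the proof of Theorem~\ref{t:C}.

\smallskip
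As an example, take $N=2$ and $\mu=(2,2)$, with the moves $R,R,X_2,X_1,R,X_2,X_1,R$ performed in this order. The types $(4)$, $(3,1)$ and $(2,2)$ occur with probabilities
\[
\frac{1}{1+t+t^2},\qquad\frac{t(1-t^2)}{1+t+t^2},\qquad\frac{t^2(1+t)}{1+t+t^2}.
\]
The corresponding entries of $C(t)$ are $t^2(1-t)$, $t(1-t)$ and $1$.

We can now prove the main result.

\begin{theorem}\label{t:main}
Let $k$ be a power of $2$. Then $K^{(k)}_{\lambda\mu}(q,t)\ge0$ for all partitions $\lambda,\mu$ and all $0\le q,t\le1$. For $t<1$ the factorization \eqref{e:S2} holds.
\end{theorem}

\noindent Proof. We begin with $k=1$.

\begin{lemma}\label{l:A}
For $0\le q<1$ and $0<t<1$, the function $J_\mu(x;q,t)$ is a nonnegative combination of the functions $Q_\lambda(x;t)$.
\end{lemma}

Work in $N\ge|\mu|$ variables, and put
\begin{equation}\label{e:T}
T_i=t-\frac{tx_i-x_{i+1}}{x_i-x_{i+1}}(1-s_i),\qquad(\gamma f)(x)=f(x_2,\dots,x_N,q^{-1}x_1),
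\end{equation}
where $s_i$ exchanges $x_i$ and $x_{i+1}$. Then $(T_i-t)(T_i+1)=0$. The nonsymmetric Macdonald polynomials $E_\eta$, for $\eta\in\mathbb N^N$, have the following standard properties \cite{Kn,Sa,Mac2}. We use the conventions of \cite{HHL}, with $E_0=1$.
\begin{itemize}
\item[(a)] If $\eta_i=\eta_{i+1}$, then $T_iE_\eta=tE_\eta$. If $\eta_i>\eta_{i+1}$, then $E_{s_i\eta}=\bigl(T_i+\frac{1-t}{1-z}\bigr)E_\eta$, where $z$ is $q^{\eta_i-\eta_{i+1}}$ times a nonnegative power of $t$.
\item[(b)] For $\eta^*=(\eta_N+1,\eta_1,\dots,\eta_{N-1})$, one has $E_{\eta^*}=q^{\eta_N}x_1\gamma E_\eta$.
\item[(c)] $E_\eta$ is an eigenfunction of $T_{N-1}^{-1}\cdots T_1^{-1}\gamma$, with eigenvalue $q^{-\eta_N}$ times a power of $t$.
\item[(d)] Put $\mathcal Sf=\sum_{w\in S_N}w\bigl(f\prod_{i<j}\frac{x_i-tx_j}{x_i-x_j}\bigr)$. Then $\mathcal SE_\eta$ is proportional to $J_{\eta^+}$, where $\eta^+$ is the decreasing rearrangement of $\eta$.
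\end{itemize}

Every $\eta$ is reached from $0$ by the steps in (a) and (b). Put $U_i=T_i+1-t$ and $\Omega=t^{1-N}x_1T_1\cdots T_{N-1}$, and let $\rho=(1,t,\dots,t^{N-1})$. Neither operator depends on $q$, and by \eqref{e:T} neither changes the value of a polynomial at $\rho$. By (b) and (c), $E_{\eta^*}$ is a power of $t$ times $\Omega E_\eta$. It follows that $E_\eta(\rho)>0$, and that the polynomials $\hat E_\eta=E_\eta/E_\eta(\rho)$ satisfy
\begin{equation}\label{e:rec}
\hat E_{\eta^*}=\Omega\hat E_\eta,\qquad\hat E_{s_i\eta}=\frac{(1-z)\,U_i+(1-t)\,z}{1-tz}\,\hat E_\eta\quad(\eta_i>\eta_{i+1}).
\end{equation}

Let $f_\eta$ be the value of $\hat E_\eta$ at $q=0$. Then $\Omega f_\eta=f_{\eta^*}$. Since $U_i^2=(1-t)U_i+t$, we also have
\begin{equation}\label{e:U}
U_if_\eta=\begin{cases}f_{s_i\eta}&\text{if }\eta_i\ge\eta_{i+1},\\(1-t)f_\eta+t\,f_{s_i\eta}&\text{if }\eta_i<\eta_{i+1}.\end{cases}
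\end{equation}
As $0\le z<1$, equations \eqref{e:rec} and \eqref{e:U} show by induction that each $\hat E_\eta$ is a convex combination of the $f_\zeta$.

Only the term $w=1$ contributes to $(\mathcal Sf)(\rho)$. Hence $(\mathcal Sf)(\rho)=v\,f(\rho)$, where $v=\prod_{i\le N}(1-t^i)/(1-t)$. Property (d) therefore reads $\mathcal S\hat E_\eta=v\,J_{\eta^+}/J_{\eta^+}(\rho)$, and at $q=0$ it gives $\mathcal Sf_\zeta=v\,\hat Q_{\zeta^+}(x;t)$. So $J_\mu/J_\mu(\rho)$ is a convex combination of the $\hat Q_\lambda(x;t)$. Finally,
\[
J_\mu(\rho)=\prod_{(i,j)\in\mu}(t^{i-1}-q^{j-1}t^N)>0
\]
by \cite[VI.8]{Mac}. Lemma~\ref{l:A} follows.

\smallskip
We return to Theorem~\ref{t:main}. Formula \eqref{e:fact}, taken at $q=0$ with $t^k$ in place of $t$ and $2$ in place of $k$, gives $K(0,t^k)=K(0,t^{2k})\,C(t^k)$. Substituting this into \eqref{e:fact}, we obtain
\begin{equation}\label{e:double}
K^{(2k)}(q,t)=C(t^k)\,K^{(k)}(q,t).
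\end{equation}
By Lemma~\ref{l:A} and continuity, $K^{(1)}(q,t)$ is nonnegative on the closed unit square. By Theorem~\ref{t:C}, so is every $C(t^k)$. The first assertion follows by induction. If $t<1$, then $K(0,t^k)$ tends to the identity as $k\to\infty$, and so $K^{(k)}(q,t)$ tends to $K(q,t)$. This is \eqref{e:S2}, and the theorem is proved.

\section{Haglund's specialization and conclusion}

Macdonald's duality \cite[VI.8]{Mac} states that the automorphism
\[
p_r\mapsto(-1)^{r-1}\frac{1-q^r}{1-t^r}\,p_r
\]
sends $J_\mu(x;q,t)$ to $J_{\mu'}(x;t,q)$. At $t=q^k$ it gives
\begin{equation}\label{e:dual}
\begin{split}
\omega J_\mu(x;q,q^k)&=J_{\mu'}(x,qx,\dots,q^{k-1}x;q^k,q)\\
&=\sum_\lambda K^{(k)}_{\lambda\mu'}(q^k,q)\,Q_\lambda(x;q^k).
\end{split}
\end{equation}
Statement~3 now follows from Theorem~\ref{t:main} for $\omega J_\mu$, and from Lemma~\ref{l:A} for $J_\mu$.

In terms of the Schur expansion $J_\mu(x;q,q^k)=\sum_\kappa a_{\kappa\mu}(q)\,s_\kappa$, the part concerning $\omega J_\mu$ says that
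\begin{equation}\label{e:ineq}
a_{\lambda\mu}(q)+\sum_{\kappa<\lambda}K_{\kappa'\lambda'}(0,q^k)\,a_{\kappa\mu}(q)\ge0
\end{equation}
for all $\lambda,\mu$, all $0<q<1$ and $k=1,2,4,8,\dots$. Each Kostka--Foulkes polynomial in the sum is divisible by $q^k$. Haglund's conjecture would make every term of \eqref{e:ineq} nonnegative. Like the conjecture, these inequalities fail whenever $k>0$ is not an integer, since $a_{(1^d),(d)}=\prod_{j=0}^{d-1}(q^j-q^k)$.

At $q=0$, Theorem~\ref{t:main} and \eqref{e:conn} show that each of the bases
\[
P_\lambda(x;t),\quad P_\lambda(x;t^2),\quad P_\lambda(x;t^4),\quad\dots
\]
expands nonnegatively over the preceding one for $0\le t\le 1$. For $t<1$ this chain converges to the Schur basis. The product \eqref{e:S2} then expresses the Kostka--Foulkes polynomials through walks on matchings, without any use of the charge statistic.

We fall short of Haglund's conjecture in three respects. The inequalities \eqref{e:ineq} contain correction terms, they concern values rather than coefficients, and they are proved only for powers of $2$. The last restriction arises because we know no substitute for alternating forms when the variables are grouped in threes. We expect Theorem~\ref{t:main} to hold for every positive integer $k$. One may also ask whether it remains true with $J_\lambda(x;q,t^k)$ in place of $Q_\lambda(x;t^k)$ in \eqref{e:Kk}. By \eqref{e:dual}, that would give $a_{\lambda\mu}(q)\ge0$ for all $0<q<1$.

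\begin{thebibliography}{99}

\bibitem{Mac} I.~G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{LV} L. Lapointe and L. Vinet, \emph{A short proof of the integrality of the Macdonald $(q,t)$-Kostka coefficients}, Duke Math. J. \textbf{91} (1998).

\bibitem{Kn} F. Knop, \emph{Integrality of two variable Kostka functions}, J. Reine Angew. Math. \textbf{482} (1997).

\bibitem{Sa} S. Sahi, \emph{Interpolation, integrality, and a generalization of Macdonald's polynomials}, Internat. Math. Res. Notices (1996).

\bibitem{AHW} P. Alexandersson, J. Haglund and G. Wang, \emph{Some conjectures on the Schur expansion of Jack polynomials}, arXiv:1810.12763.

\bibitem{HKOY} J. Haglund, J.~S. Kim, J. Oh and M. Yoo, \emph{The $e$-expansion of integral form Macdonald polynomials}, arXiv:2610.34772.

\bibitem{Ha} M. Haiman, \emph{Hilbert schemes, polygraphs and the Macdonald positivity conjecture}, J. Amer. Math. Soc. \textbf{14} (2001).

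\bibitem{Gu} F. Gu et al., \emph{A combinatorial formula for modified $(q,t)$-Kostka polynomials}, arXiv:2612.31157.

\bibitem{Ka} S. Kato, \emph{$k$-Schur positivity of modified Macdonald polynomials}, arXiv:2612.20449.

\bibitem{BDHT} A. Bhattacharya, Z. Dai, Q. Hou and E. Tong, \emph{Changing parameters in Hall--Littlewood functions}, arXiv:2610.41155.

\bibitem{Bh} A. Bhattacharya, \emph{Changing parameters in Hall--Littlewood functions: single column}, arXiv:2612.08773.

\bibitem{HS} Y. Hironaka and F. Sato, \emph{Spherical functions and local densities of alternating forms}, Amer. J. Math. \textbf{110} (1988).

\bibitem{SVP} J. Shen and R. Van Peski, \emph{Non-Archimedean GUE corners and Hecke modules}, preprint, 2024.

\bibitem{RS} R.~W. Richardson and T.~A. Springer, \emph{The Bruhat order on symmetric varieties}, Geom. Dedicata \textbf{35} (1990).

\bibitem{RV} E.~M. Rains and M.~J. Vazirani, \emph{Deformations of permutation representations of Coxeter groups}, J. Algebraic Combin. \textbf{37} (2013).

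\bibitem{Sc} C. Schwer, \emph{Galleries, Hall--Littlewood polynomials, and structure constants of the spherical Hecke algebra}, Internat. Math. Res. Notices (2006).

\bibitem{Me} A. Mellit, \emph{Poincar\'e polynomials of character varieties, Macdonald polynomials and affine Springer fibers}, Ann. of Math. \textbf{192} (2020).

\bibitem{Mac2} I.~G. Macdonald, \emph{Affine Hecke algebras and orthogonal polynomials}, Cambridge University Press, 2003.

\bibitem{HHL} J. Haglund, M. Haiman and N. Loehr, \emph{A combinatorial formula for nonsymmetric Macdonald polynomials}, Amer. J. Math. \textbf{130} (2008).

\end{thebibliography}

\end{document}
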